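\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\PSH}{{\rm PSH}}
\newcommand{\Ent}{{\rm Ent}}
\newcommand{\vol}{{\rm Vol}}
\newcommand{\cE}{\mathcal E}
\newcommand{\id}{{\bf 1}}
\newcommand{\rd}{{\rm d}}

\title[Entropy and energy with prescribed singularities]{Entropy and Energy with Prescribed Singularities:\\ a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Di Nezza, Trapani and Trusiani proved that a potential of finite entropy in a relative full mass class $\cE(X,\theta,\phi)$ belongs to $\cE^{\frac{n}{n-1}}(X,\theta,\phi)$ if $n>1$, and has the singularity type of $\phi$ if $n=1$. We give a short proof of this theorem, with its uniform estimates, and of their Moser--Trudinger inequality with general weight. One argument covers all dimensions. It solves no Monge--Amp\`ere equation, and it needs neither a chain rule for currents nor integration by parts. It also sharpens the energy bound to a bound in a Lorentz space.
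\end{abstract}

\maketitle

\section{Introduction}

Entropy is the leading term of the Mabuchi functional. Bounding a potential by the entropy of its Monge--Amp\`ere measure is therefore a basic step in the study of canonical K\"ahler metrics (see, e.g., \cite{BBEGZ,CC}).

Let $X$ be a compact connected K\"ahler manifold of dimension $n\geq1$, and $\omega$ a K\"ahler form of volume~$1$. In \cite{BBEGZ} it was shown that full mass potentials of finite entropy lie in $\cE^1(X,\omega)$. Di Nezza, Guedj and Lu \cite{DGL} raised the exponent to the sharp value $\frac n{n-1}$, and their result was extended to big classes in \cite{DL}.

Di Nezza, Trapani and Trusiani \cite{DTT} then treated prescribed singularities. Fix a big class $\{\theta\}$ and a model potential $\phi$ of mass $m:=\int_X\theta_\phi^n>0$; definitions are recalled in Sections~\ref{sec:prelim} and~\ref{sec:entropy}. The purpose of this note is to give a simpler proof of their main theorem:

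\begin{bigthm}[{\cite{DTT}; see Theorem \ref{thm:main}}]\label{thmA}
Let $B>0$, and let $\varphi\in\cE(X,\theta,\phi)$ satisfy $\sup_X\varphi=-1$ and $\Ent_\theta(\varphi)\leq B$. If $n>1$ and $p=\frac n{n-1}$, then
\[
\int_X{\rm e}^{c(\phi-\varphi)^p}\omega^n\leq C\qquad\text{and}\qquad E_p(\varphi,\phi)\leq C.
\]
In particular, $\Ent(X,\theta)\cap\cE(X,\theta,\phi)\subset\cE^{\frac n{n-1}}(X,\theta,\phi)$. If $n=1$, then $\phi-C\leq\varphi\leq\phi$. The constants $c,C>0$ depend only on $B$, $X$, $\theta$, $\omega$, $n$, and not on $\phi$.
\end{bigthm}

We also reprove their Moser--Trudinger inequality:

\begin{bigthm}[{\cite{DTT}; see Theorem \ref{thm:MT}}]\label{thmB}
There are $\alpha,C_0>0$, depending only on $X$, $\theta$, $\omega$, with the following property. If $\chi_1$ is a weight, $\chi_2(t):=\int_0^t\chi_1(s)^{1/n}\rd s$, and $\varphi\in\cE_{\chi_1}(X,\theta,\phi)$ has $\sup_X\varphi=-1$, then
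\[
\int_X\exp\big(\alpha\, m^{1/n}E_{\chi_1}(\varphi,\phi)^{-1/n}\chi_2(\phi-\varphi)\big)\,\omega^n\leq C_0.
\]
\end{bigthm}

The argument of \cite{DTT} has three parts. Theorem~\ref{thmB} is proved by inverting the weight, applying a Monge--Amp\`ere inequality for non-closed currents \cite[Lemma~5.19]{DDLsurvey}, and absorbing an error term that depends on the weight. Next, the finiteness of $E_p(\varphi,\phi)$ is deduced from the description of the range of the Monge--Amp\`ere operator \cite[Theorem~1.4]{DDLsurvey}, hence from the existence and uniqueness of solutions with prescribed singularities. Finally, $n=1$ is treated separately, by integration by parts against truncated Green functions. Another approach compares $\varphi$ with solutions of auxiliary Monge--Amp\`ere equations. It is due to Guo and Phong \cite{GP} and Liu \cite{Liu} for smooth potentials, and Dang, Zhang and Zhou \cite{DZZ} recently combined it with envelopes in big classes.

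Here two elementary devices take the place of these tools.
\begin{itemize}
\item We round the derivative of the weight down to an integer. The weight becomes piecewise affine, so only convex combinations of $\theta$-psh functions occur. The piece of slope $0$ forces the relevant envelope to touch $\phi$, and there is no error term to absorb.
\item We apply the resulting inequality to the functions $2^k(t-s_k)^+$, where $s_k$ is the level above which $\phi-\varphi$ carries a fraction $2^{-nk}$ of the mass. One use of Jensen's inequality bounds $\sum_k2^{-(n-1)k}(s_{k+1}-s_k)$. This gives Theorem~\ref{thmA} for $n=1$ and $n>1$ at once, with no need to know beforehand that the energy is finite.
\end{itemize}
For $n>1$ the same sum controls the norm of $\phi-\varphi$ in the Lorentz space $L^{p,1}(\theta_\varphi^n)\subset L^p(\theta^n_\varphi)$. To our knowledge this refinement is new.

The other ideas are borrowed. Applying Skoda's theorem to the envelope of a weighted potential is the strategy of \cite{DGL}, followed in \cite{DL,DTT}. Inequality \eqref{eq:slope} is a piecewise affine form of the key lemma of Guedj and Lu \cite[Section~1.2]{GL}, and we prove it by the convex combination argument of Darvas, Di Nezza and Lu \cite[Lemma~4.4]{DDLmetric}. The reduction to bounded $\phi-\varphi$ is as in \cite{DTT}, and entropy is paired with exponential integrability as in \cite{BBEGZ,DGL}. Cutting a function at levels of geometrically decreasing measure comes from the truncation method of Maz'ya and Tartar for Sobolev inequalities (see \cite{Haj,Tar}).

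\section{Preliminaries}\label{sec:prelim}

We fix notation and state the five general facts (P1)--(P5) on which the proof rests. None of them involves entropy or energy, and all are also used in \cite{DTT}.

Let $\theta$ be a smooth closed real $(1,1)$-form whose class is big, and $\PSH(X,\theta)$ the set of $\theta$-psh functions not identically $-\infty$. Such functions are quasi-continuous \cite{BT}, and an inequality between two of them that holds almost everywhere holds everywhere. \emph{Quasi-everywhere} means outside a pluripolar set. We write $u\preceq v$ if $u\leq v+C$ for some constant $C$, and $u\simeq v$ if $u\preceq v\preceq u$.

The non-pluripolar Monge--Amp\`ere measure of $u$ \cite{BEGZ} is denoted by $\theta_u^n$; it vanishes on pluripolar sets. We set $V_\theta:=\sup\{u\in\PSH(X,\theta)\colon u\leq0\}$ and $\vol(\theta):=\int_X\theta_{V_\theta}^n$. For all $u,v\in\PSH(X,\theta)$ the following hold.
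\begin{itemize}
\item[(P1)] \emph{Multilinearity and locality} \cite[Proposition~1.4]{BEGZ}. We have $\theta^n_{tu+(1-t)v}\geq t^n\theta_u^n$ for $0<t\leq1$, and $\theta^n_{\max(u,v)}=\theta_u^n$ on $\{u>v\}$.
\item[(P2)] \emph{Monotonicity} \cite[Theorem~1.2]{WN}. If $u\preceq v$, then $\int_X\theta_u^n\leq\int_X\theta_v^n$.
\item[(P3)] \emph{Maximum principle} \cite[Lemma~4.5]{DDLmetric}. If $u\leq v$, then $\theta_u^n\leq\theta_v^n$ on $\{u=v\}$.
\item[(P4)] \emph{Uniform Skoda theorem} \cite{Zer}. There are $\alpha>0$ and $C_0\geq1$, depending only on $X$, $\theta$, $\omega$, such that $\int_X{\rm e}^{-2\alpha u}\omega^n\leq C_0$ whenever $\sup_Xu\geq-1$.
\end{itemize}
The letters $\alpha$ and $C_0$ keep this meaning throughout.

\subsection{Envelopes and model potentials}

For a function $F$ on $X$, let $P_\theta(F)$ be the upper semi-continuous regularization of $\sup\{u\in\PSH(X,\theta)\colon u\leq F\}$. By \cite{BT}, $P_\theta(F)\leq F$ quasi-everywhere.
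\begin{itemize}
\item[(P5)] \emph{Orthogonality} \cite[Theorem~2.7]{DDLsurvey}. If $F$ is quasi-continuous and $P_\theta(F)\in\PSH(X,\theta)$, then $\theta^n_{P_\theta(F)}$ is carried by $\{P_\theta(F)=F\}$.
\end{itemize}

A function $\phi\in\PSH(X,\theta)$ is a \emph{model potential} if $\phi=\big(\lim_{C\to\infty}P_\theta(\min(\phi+C,V_\theta))\big)^*$. In that case $\phi\leq0$, and
\begin{equation}\label{eq:model}
u\leq\phi+\sup_Xu\qquad\text{for all $u\in\PSH(X,\theta)$ with $u\preceq\phi$},
\end{equation}
because $u-\sup_Xu\leq\min(\phi+C,V_\theta)$ for large $C$. We fix a model potential $\phi$ with $m:=\int_X\theta_\phi^n>0$. By (P2), $m\leq\vol(\theta)$.

The class $\cE(X,\theta,\phi)$ consists of the $\theta$-psh functions $u\preceq\phi$ with $\int_X\theta_u^n=m$. By (P2) it contains every $u\simeq\phi$. A \emph{weight} is an increasing homeomorphism $\chi$ of $\R^+=[0,+\infty)$, and $\cE_\chi(X,\theta,\phi)$ is the set of $u\in\cE(X,\theta,\phi)$ for which
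\[
E_\chi(u,\phi):=\int_X\chi(|u-\phi|)\,\theta_u^n
\]
is finite. For $\chi(t)=t^p$ we write $\cE^p(X,\theta,\phi)$ and $E_p(u,\phi)$.

\section{Entropy}\label{sec:entropy}

In this section $\varphi\in\cE(X,\theta,\phi)$ is normalized by $\sup_X\varphi=-1$, and
\[
\mu:=m^{-1}\theta_\varphi^n,\qquad g:=\phi-\varphi .
\]
On the pluripolar set $\{\varphi=-\infty\}$ we put $g:=1$. Thus $\mu$ is a probability measure, and $1\leq g<+\infty$ by \eqref{eq:model}.

The \emph{$\theta$-entropy} of $\varphi$ is $\Ent_\theta(\varphi):=\int_X\log f\,\rd\mu$ if $\mu=f\omega^n$, and $+\infty$ if $\mu$ has no density. The set of potentials of positive mass and finite entropy is denoted by $\Ent(X,\theta)$. Both this set and $\cE^p(X,\theta,\phi)$ are stable under adding constants, so the normalization is harmless.

Entropy enters only through the following classical inequality. If $\Ent_\theta(\varphi)<+\infty$ and $w\geq0$ is a Borel function, then
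\begin{equation}\label{eq:jensen}
\int_Xw\,\rd\mu\leq\Ent_\theta(\varphi)+\log\int_X{\rm e}^w\omega^n.
\end{equation}
Indeed, Jensen's inequality gives $\int_X\log({\rm e}^w/f)\,\rd\mu\leq\log\int_{\{f>0\}}{\rm e}^w\omega^n$.

\subsection{Entropy and energy}

We first prove the Moser--Trudinger inequality, in a form that allows step functions as weights.

\begin{Theorem}\label{thm:MT}
Let $h\colon\R^+\to\R^+$ be non-decreasing and $H(t):=\int_0^th(s)\,\rd s$. If $\int_Xh(g)^n\rd\mu\leq1$, then
\[
\int_X{\rm e}^{\alpha H(g)}\omega^n\leq C_0.
\]
\end{Theorem}

Theorem~\ref{thmB} is the case $h=\big(m\chi_1/E_{\chi_1}(\varphi,\phi)\big)^{1/n}$.

\begin{proof}
Suppose first that $g$ is bounded. Let $\ell:=\max(\lceil h\rceil-1,0)$ and $L(t):=\int_0^t\ell(s)\,\rd s$. The function $\ell$ is non-decreasing with values in $\{0,1,2,\dots\}$. We have $h\leq\ell+1$, and $\ell<h$ wherever $\ell\neq0$. Hence
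\[
H(t)\leq L(t)+t\qquad\text{and}\qquad\int_X\ell(g)^n\theta_\varphi^n<m .
\]
Set $u:=P_\theta(\phi-L(g))$. The obstacle is quasi-continuous and lies between $\phi-C$ and $\phi$ for some constant $C$, so $u\simeq\phi$. By (P2) and (P5), $\theta_u^n$ has mass $m$ and is carried by the union of the disjoint sets
\[
D_k:=\{\varphi>-\infty,\ u=\phi-L(g),\ \ell(g)=k\},\qquad k=0,1,2,\dots
\]

Let $k\geq1$ be a value of $\ell$. Since $\ell$ is non-decreasing, there is $b\in\R$ such that $L(t)\geq k(t-b)$ for all $t\geq0$, with equality when $\ell(t)=k$. The $\theta$-psh function
\[
v:=\tfrac1k\,u+\big(1-\tfrac1k\big)\phi-b
\]
then satisfies $v\leq\phi-\frac1kL(g)-b\leq\varphi$ quasi-everywhere, with equality on $D_k$. Thus $v\leq\varphi$ on $X$, and (P1) and (P3) give
\begin{equation}\label{eq:slope}
\theta_u^n(D_k)\leq k^n\theta_v^n(D_k)\leq k^n\theta_\varphi^n(D_k).
\end{equation}
Summing, we get $\sum_{k\geq1}\theta_u^n(D_k)\leq\int_X\ell(g)^n\theta_\varphi^n<m$. So $D_0$ is not empty. At a point of $D_0$ we have $L(g)=0$, that is, $u=\phi>-\infty$. By \eqref{eq:model} this forces $\sup_Xu\geq0$.

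Since $\phi\leq0$, we have $H(g)\leq L(g)+g\leq-u-\varphi$ almost everywhere. The Cauchy--Schwarz inequality and (P4) now yield
\[
\int_X{\rm e}^{\alpha H(g)}\omega^n\leq\int_X{\rm e}^{-\alpha u}{\rm e}^{-\alpha\varphi}\omega^n\leq C_0 .
\]

For general $g$, let $\varphi_j:=\max(\varphi,\phi-j)$, $j\geq1$. Then $\varphi_j\simeq\phi$, $\sup_X\varphi_j=-1$, and $\phi-\varphi_j$ equals $g_j:=\min(g,j)$ quasi-everywhere. The measures $\theta_{\varphi_j}^n$ and $\theta_\varphi^n$ have mass $m$, and they agree on $\{\varphi>\phi-j\}$ by (P1). So they give the same mass to the complement, where $g_j=j$ quasi-everywhere. Therefore
\[
\int_Xh(g_j)^n\theta_{\varphi_j}^n=\int_Xh(g_j)^n\theta_\varphi^n\leq m.
\]
The bounded case gives $\int_X{\rm e}^{\alpha H(g_j)}\omega^n\leq C_0$, and we conclude by monotone convergence.
\end{proof}

We now obtain Theorem~\ref{thmA}, with explicit constants.

\begin{Theorem}\label{thm:main}
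Assume that $\Ent_\theta(\varphi)\leq B$, and set $M:=\alpha^{-1}\big(2^{n+1}(B+\log(2C_0))+2\big)$.
\begin{itemize}
\item[$(i)$] If $n>1$ and $p=\frac n{n-1}$, then
\begin{equation}\label{eq:lorentz}
\|g\|_{L^p(\mu)}\leq\int_0^{+\infty}\mu(g>t)^{1/p}\,\rd t\leq M.
\end{equation}
Moreover, $E_p(\varphi,\phi)\leq\vol(\theta)M^p$ and $\int_X{\rm e}^{cg^p}\omega^n\leq C_0$, where $c:=\alpha/(pM^{p-1})$.
\item[$(ii)$] If $n=1$, then $\phi-M\leq\varphi\leq\phi$. In particular, $\varphi\in\cE^q(X,\theta,\phi)$ for every $q>0$.
\end{itemize}
\end{Theorem}

The integral in \eqref{eq:lorentz} is, up to normalization, the norm of $g$ in $L^{p,1}(\mu)$.

\begin{proof}
Let $g^*(\tau):=\min\{t\geq0\colon\mu(g>t)\leq\tau\}$, $0<\tau\leq1$, be the decreasing rearrangement of $g$. We have $g^*(\tau)>t$ exactly when $\tau<\mu(g>t)$. So $g^*$ has the same distribution under Lebesgue measure as $g$ has under $\mu$.

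Put $s_k:=g^*(2^{-nk})$ for $k\geq0$. Then $0=s_0\leq s_1\leq\cdots$ and $\mu(g>s_k)\leq2^{-nk}$. Theorem~\ref{thm:MT} applies to $h=2^k\id_{(s_k,+\infty)}$ and gives
\begin{equation}\label{eq:level}
\int_X{\rm e}^{\alpha2^k(g-s_k)^+}\omega^n\leq C_0,\qquad k\geq0.
\end{equation}
Consider the non-decreasing function
\[
W(t):=\sup_{k\geq0}\big(\alpha2^k(t-s_k)^+-k\big)\in[0,+\infty].
\]
By \eqref{eq:level}, $\int_X{\rm e}^{W(g)}\omega^n\leq C_0\sum_{k\geq0}{\rm e}^{-k}\leq2C_0$. The intervals $\big(\frac12 2^{-n(k+1)},2^{-n(k+1)}\big]$, $k\geq0$, are disjoint, and on the $k$-th one we have
\[
W(g^*)\geq W(s_{k+1})\geq\alpha2^k(s_{k+1}-s_k)-k.
\]
Hence \eqref{eq:jensen} gives
\[
B+\log(2C_0)\geq\int_XW(g)\,\rd\mu=\int_0^1W(g^*)\,\rd\tau
\geq2^{-n-1}\sum_{k\geq0}2^{-nk}\big(\alpha2^k(s_{k+1}-s_k)-k\big).
\]
Since $\sum_kk2^{-nk}\leq2$, we arrive at
\begin{equation}\label{eq:sum}
\sum_{k\geq0}2^{-(n-1)k}(s_{k+1}-s_k)\leq M.
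\end{equation}
Both statements follow from this inequality.

$(i)$ For $t\geq s_k$ we have $\mu(g>t)^{1/p}\leq2^{-(n-1)k}$. In particular $\mu(g>t)=0$ if $t\geq\sup_ks_k$. So \eqref{eq:sum} implies the second inequality in \eqref{eq:lorentz}. The first is Minkowski's inequality for $g=\int_0^{+\infty}\id_{\{g>t\}}\rd t$. It follows that $E_p(\varphi,\phi)=m\int_Xg^p\rd\mu\leq\vol(\theta)M^p$. Finally, as $(p-1)n=p$, Theorem~\ref{thm:MT} applies to $h(t)=(t/M)^{p-1}$, for which $\alpha H(t)=ct^p$.

$(ii)$ When $n=1$ the sum \eqref{eq:sum} telescopes, so $s_k\leq M$ for all $k$. By \eqref{eq:level}, $\int_X{\rm e}^{\alpha2^k(g-M)^+}\omega\leq C_0$ for all $k$. Letting $k\to+\infty$ shows that $g\leq M$ almost everywhere. Hence $\phi-M\leq\varphi$ on $X$, while $\varphi\leq\phi$ by \eqref{eq:model}.
\end{proof}

\begin{Remark}
If $n>1$ and the Lorentz bound is not wanted, there is a still shorter path from Theorem~\ref{thm:MT} to Theorem~\ref{thmA}. For $j\geq1$ let $I_j:=\int_X\min(g,j)^p\rd\mu\in[1,+\infty)$ and $h(t):=I_j^{-1/n}\min(t,j)^{p-1}$. Then $\int_Xh(g)^n\rd\mu=1$ and $H(g)\geq p^{-1}I_j^{-1/n}\min(g,j)^p$. Theorem~\ref{thm:MT} and \eqref{eq:jensen} give $\frac\alpha pI_j^{1/p}\leq B+\log C_0$. Letting $j\to+\infty$, we get
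\[
\|g\|_{L^p(\mu)}\leq\frac p\alpha\,(B+\log C_0),
\]
and the exponential estimate follows as in $(i)$.
\end{Remark}

\end{document}
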